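# Shrinkage from a standing start: polynomial mixing and a speed limit for shrinkage model Gibbs samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous shrinkage priors owe much of their popularity to a simple Gibbs sampler. The sampler is known to be geometrically ergodic, but the available rates say little about how its running time grows with the dimension. We study the Pólya-Gamma sampler for logistic regression under the regularized horseshoe prior, with $p$ Gaussian predictors, $k$ nonzero coefficients and $n\ge k\,\mathrm{polylog}(np)$ observations. The nonzero coefficients may be arbitrarily small. When the global scale $\tau$ is polynomially small, the sampler started from a prior draw mixes in $O(\sqrt n/\tau)$ iterations. Mixing remains polynomial when $\tau$ is sampled over a range of such values, and for $p\le cn/\log n$ the spectral gap itself is polynomially large. At the scale $\tau=k/(p\sqrt n)$ and from a crude initial estimate, the relaxation time is $O(p/k)$. Up to logarithms, no global-local prior that detects weak signals can do better. The Bayesian bridge sampler, although uniformly ergodic, either misses such signals or has a stretched-exponential relaxation time.

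## 1 Introduction

A global-local shrinkage prior gives regression coefficients the form

$$\beta_j\mid\tau,\lambda_j\sim\mathcal N(0,\tau^2\lambda_j^2),\qquad \lambda_j\sim\pi_{\rm loc}.\tag{1.1}$$

Leading examples are the horseshoe (Carvalho et al., 2010) and the Bayesian bridge (Polson et al., 2014). Representation (1.1) yields a Gibbs sampler that never searches explicitly through the $2^p$ submodels. The submodels survive as modes of the posterior, however. Whether the search has really been avoided is therefore a question about mixing time.

Most existing theory is qualitative. Geometric ergodicity in linear models is established by Pal and Khare (2014), Johndrow et al. (2020), Bhattacharya et al. (2022) and Biswas et al. (2022). Nishimura and Suchard (2023) treat logistic regression under a version of the regularization of Piironen and Vehtari (2017). They prove geometric ergodicity for the horseshoe and uniform ergodicity for the bridge, and caution that neither property guarantees efficiency. Their minorization constants are products over the $p$ coordinates and give no polynomial bound.

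Polynomial bounds for data augmentation are known under Gaussian and Laplace priors, where the posterior is log-concave (Lee and Zhang, 2024; Ascolani and Zanella, 2025; Cui and Qin, 2025). For sparse multimodal posteriors, the closest results concern spike-and-slab linear regression. Yang et al. (2016) assume a gap in signal strength and truncate the model size. Atchadé (2021) analyzes a Gibbs sampler from warm starts. Montanari and Wu (2024) take $n$ proportional to $p$. Kumar et al. (2025, 2026) allow arbitrary signal strengths, using purpose-built algorithms that begin with sparse recovery and need, at best, $n\gtrsim k^{3/2}\,\mathrm{polylog}\,p$.

This article makes two contributions. First, we prove that the sampler of Nishimura and Suchard (2023), unmodified and with the horseshoe prior, mixes in polynomial time from a cold start (Section 3). The sample size is nearly linear in $k$, and $p$ may far exceed $n$. The bulk of the posterior may be highly multimodal, since all $k$ signals can sit at the detection threshold. Second, we prove a speed limit that applies to every global-local prior and that the horseshoe attains up to logarithms (Section 4). It also shows that the qualitative theory can rank the bridge and the horseshoe in the wrong order.

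## 2 Regularized horseshoe model

We consider $y_l\sim\mathrm{Bernoulli}(\mathrm{logit}^{-1}(x_l^\top\beta))$, $l=1,\dots,n$. The prior (1.1) is multiplied by $\exp(-\|\beta\|^2/2\zeta^2)$, where $\zeta$ is the slab width. Until Section 4, $\pi_{\rm loc}$ is half-Cauchy. With the augmentation of Polson et al. (2013), one iteration is:

1. Draw $\tau\mid\beta,\lambda$. This step is omitted when $\tau$ is fixed.
2. Draw the $\lambda_j\mid\beta_j,\tau$ independently.
3. Draw the $\omega_l\sim\mathrm{PG}(1,x_l^\top\beta)$ independently.
4. Draw $\beta\sim\mathcal N(\Phi^{-1}X^\top(y-\frac12),\Phi^{-1})$, where $\Phi=X^\top\mathrm{diag}(\omega)X+\zeta^{-2}I+\tau^{-2}\mathrm{diag}(\lambda)^{-2}$.

We work in units of the standard error, setting

$$\theta=\sqrt n\,\beta,\qquad Z=X/\sqrt n,\qquad \bar\tau=\sqrt n\,\tau,\qquad L=\log(np).$$

**Assumption A.** Constants $B,\bar\kappa\ge1$ are fixed. The entries of $X$ are independent $\mathcal N(0,1)$. The outcomes follow the logistic model with a coefficient vector $\beta^*$ that has at most $k\in[1,p]$ nonzero entries and $\|\beta^*\|\le B$. Moreover $1\le\zeta\le B$ and

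$$n_0:=n/L^{c_0}\ge kL^3,\qquad (np)^{-\bar\kappa}\le\bar\tau\le\min\{k/p,\ n^{-1/2}\},$$

where $c_0$ is a sufficiently large absolute constant.

Throughout, $n$ is large, and $C,c>0$ denote constants that may depend on $B$ and $\bar\kappa$. We write $\theta^{j\to t}$ for $\theta$ with its $j$th entry replaced by $t$. The matrix $Z$ has rows $z_l$, columns $Z_j$ and row submatrices $Z_I$.

Let $h$ be the horseshoe density with scale $\bar\tau$, and $\Pi=h^{\otimes p}$. The density $h$ is even and decreasing in $|t|$. By Theorem 1 of Carvalho et al. (2010),

$$h(t)\asymp\bar\tau^{-1}\log(1+\bar\tau^2/t^2).\tag{2.1}$$

With $\ell(u)=\log(1+e^u)$, the posterior for fixed $\tau$ is $\pi\propto e^{-F}\Pi$, where

$$F_0(\theta)=\sum_l\{\ell(z_l^\top\theta)-y_lz_l^\top\theta\},\qquad F(\theta)=F_0(\theta)+\frac{\|\theta\|^2}{2n\zeta^2}.$$

Put $\Delta=\theta-\theta^*$, $S=\operatorname{supp}\theta^*$, $\xi=\nabla F(\theta^*)$ and

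$$N(\theta)=\sum_j\min(|\theta_j|,1),\qquad G(K)=\{\|\Delta\|_1\le K,\ \|\Delta\|^2\le K\},\qquad \|v\|_K=\|v\|+\frac{\|v\|_1}{\sqrt K}.$$

The expected Hessian of $F_0$ at $\theta^*$ is $\bar H=\alpha I-\gamma uu^\top$, where $u=\beta^*/\|\beta^*\|$ and, for standard normal $g$,

$$\alpha=\mathbb E\,\ell''(\|\beta^*\|g),\qquad \alpha-\gamma=\mathbb E\,g^2\ell''(\|\beta^*\|g)\ge c.$$

We have $\gamma\ge0$ because $\ell''(t)$ decreases in $|t|$, and $\gamma\le C\|\beta^*\|^2$ by Stein's identity. For $j\notin S$ let $q_j=\min\{1,(k/p)e^{\xi_j^2/2\alpha}\}$.

The following proposition, proved in Appendix A, collects everything the upper bounds use about the data.

**Proposition 2.1.** *Under Assumption A, the following hold with probability at least $1-C(np)^{-2}$. The constants in (a)–(e) depend only on $B$.*

*(a) $\frac12\le\|Z_j\|^2\le2$ for all $j$. For all $v$ and all nonempty $I$,*
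$$\|Z_Iv\|^2\le C\Big\{\frac{|I|}{n}\log\frac{en}{|I|}\,\|v\|^2+\frac Ln\|v\|_1^2\Big\}.$$

*(b) $\|\xi\|_\infty\le C\sqrt L$ and $\sum_{j\notin S}q_j\le CkL$.*

*(c) For $1\le K\le n/L$ and $\theta\in G(K)$, we have $\|Z\Delta\|^2\le CK$ and $|v^\top(\nabla^2F(\theta)-\bar H)v|\le C(KL/n)^{1/3}\|v\|_K^2$.*

*(d) If $\|\Delta\|_1^2\le c_1(n/L)\|\Delta\|^2$, then $F(\theta)-F(\theta^*)-\xi^\top\Delta\ge c\min(\|\Delta\|^2,\sqrt n\|\Delta\|)$.*

*(e) There are $c_2,C_2$ with $2c_2C_2\le1$ such that, if $\max\{k,N(\theta)\}\le M\le2c_2n/L$ and $\|\Delta\|^2\ge C_2ML$, then $F(\theta)-F(\theta^*)\ge c\min(\|\Delta\|^2,\sqrt n\|\Delta\|)$.*

*(f) The constant $\mathcal Z=\int e^{F(\theta^*)-F}d\Pi$ satisfies $|\log\mathcal Z|\le CkL$. For $CkL^2\le K\le n/L$, we have $\pi(G(K)^c)\le e^{-cK/L}$.*

By (f), the posterior contracts at the near-minimax rate $\|\beta-\beta^*\|^2\le CkL^2/n$ for every $\tau$ allowed in Assumption A. By (a), $|\partial_jF_0|\le\sqrt{2n}$ and $\partial_j^2F\le1$ everywhere.

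## 3 Polynomial mixing under regularized sparse logistic regression

Let $\nu_t$ be the law of the chain after $t$ iterations. We call the start *$M$-warm* if $d\nu_0/d\pi\le M$. Each of the next three theorems is under Assumption A and holds with probability at least $1-C(np)^{-2}$ over the data.

**Theorem 3.1 (Cold start).** *There is $\kappa_0$, depending only on $B$, such that the following holds for fixed $\bar\tau\le(np)^{-\kappa_0}$. From every $M$-warm start,*

$$\chi^2(\nu_t\,\|\,\pi)\le Me^{-c\bar\tau t}+M^2e^{-3n}.$$

*If the chain starts from a draw from $\Pi$, then $\|\nu_t-\pi\|_{\rm TV}\le2/(np)$ for $t\ge Cn/\bar\tau$. If $p\le cn/L$, the spectral gap is at least $\bar\tau(np)^{-C}$.*

**Theorem 3.2 (Larger global scales).** *For any fixed $\tau$ allowed in Assumption A and every $M$-warm start,*

$$\chi^2(\nu_t\,\|\,\pi)\le Me^{-c\bar\tau t}+M^2e^{-n_0}.$$

**Theorem 3.3 (Sampled global scale).** *Let $\log\bar\tau$ have a uniform prior on a subinterval of $[-\bar\kappa L,-\kappa_0L]$, and let $\pi$ be the joint posterior. From every $M$-warm start, the four-step sampler satisfies*

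$$\chi^2(\nu_t\,\|\,\pi)\le M\exp\{-t/(np)^C\}+M^2e^{-3n}.$$

*In particular, it mixes in polynomial time from a prior draw.*

*Remark.* Appendix A builds, from any $k$-sparse estimate $\hat\beta$ with $\|\hat\beta-\beta^*\|\le1$, a start with

$$\log M\le C(kL^2+n\|\hat\beta-\beta^*\|^2).\tag{3.1}$$

Theorem 3.2 thus only needs $\|\hat\beta-\beta^*\|^2\le cL^{-c_0}$, and $\hat\beta=0$ qualifies when the total signal is weak. If $k/p\le n^{-1/2}$, we may take $\bar\tau=k/p$. The relaxation time is then $O(p/k)$, and an estimate with squared error $O(kL/n)$ gives mixing in $O(pL^2)$ iterations.

The proofs use weak Poincaré inequalities (Röckner and Wang, 2001; Atchadé, 2021). We work on the event of Proposition 2.1, with $\tau$ fixed until Section 3.4. Write

$$D_jg=g-\mathbb E[g\mid\theta_{-j}],\qquad \mathcal E(g)=\sum_j\mathbb E(D_jg)^2,$$

so that $\mathcal E$ is the Dirichlet form of single-site resampling. Section 3.1 shows that the Gibbs sampler loses only a factor $1/\bar\tau$ against $\mathcal E$. Sections 3.2 and 3.3 bound variances by $\mathcal E$ with a constant free of the dimension.

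### 3.1 Cost of crossing the spike

For a bounded function $f$ of the latent variables $(\lambda,\omega)$, put

$$g=\mathbb E[f\mid\theta],\qquad \mathsf v(\theta)=\operatorname{Var}(f\mid\theta),\qquad \mathcal V=\mathbb E\,\mathsf v.$$

Then $\operatorname{Var}f=\operatorname{Var}g+\mathcal V$, and the spectral gap is $\inf_f\mathcal V/\operatorname{Var}f$ (Liu et al., 1994). Suppose that, for all bounded $f$,

$$\operatorname{Var}f\le A\,\mathcal V+\eta\|f\|_\infty^2.\tag{3.2}$$

Then $\operatorname{Var}g\le(1-1/A)\operatorname{Var}f+\eta\|f\|_\infty^2/A$. The density $d\nu_t/d\pi$ evolves by conditioning alternately on $(\lambda,\omega)$ and on $\theta$, and stays below $M$. Iteration therefore gives

$$\chi^2(\nu_t\,\|\,\pi)\le Me^{-t/A}+\eta M^2.\tag{3.3}$$

Let $w(t)=\min(t^2,1)$. The next two lemmas are proved in Appendix B. The first applies to any convex potential.

**Lemma 3.4.** *Let $\mu\propto he^{-\varphi}$ on $\mathbb R$, with $\varphi$ convex and minimized at $m$. Suppose $\varphi(m\pm1)-\varphi(m)\ge a\in(0,1]$, and $|\varphi'|\le C/\bar\tau$ on $[-2\bar\tau,2\bar\tau]$. For bounded $g$ that is $C^1$ away from $0$,*

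$$\operatorname{Var}_\mu g\le\frac{C}{a^4}\Big\{\frac1{\bar\tau}\mathbb E_\mu[wg'^2]+\mathbb E_\mu\big[(g(t)-g(-t))^2;\ |t|\le2\bar\tau\big]\Big\}.$$

**Lemma 3.5.** *At every $\theta$ with no zero entry,*

$$\sum_jw(\theta_j)(\partial_jg)^2\le C\{1+LN(\theta)/n\}\,\mathsf v(\theta).$$

*If $|\theta_j|\le2\bar\tau$ and $\theta'=\theta^{j\to-\theta_j}$, then $(g(\theta)-g(\theta'))^2\le C\bar\tau^2\{\mathsf v(\theta)+\mathsf v(\theta')\}$.*

Define $\Gamma=\{N(\theta)\le c_2n/L,\ \|\Delta\|\le A_0\sqrt n\}$. Using Proposition 2.1(e) and (f), we fix the constant $A_0\ge1$ so that

$$\pi\big(N\le c_2n/L,\ \|\Delta\|>A_0\sqrt n\big)\le e^{-4n}.\tag{3.4}$$

**Proposition 3.6.** *We have*
$$\mathcal E(g)\le\frac C{\bar\tau}\mathcal V+p\,\pi(\Gamma^c)\|f\|_\infty^2\qquad\text{and}\qquad\mathcal E(g)\le\frac{(np)^C}{\bar\tau}\mathcal V.$$

*Proof.* We apply Lemma 3.4 to $\varphi(t)=F(\theta^{j\to t})$. The slope condition holds because $\sqrt n\le1/\bar\tau$. For the same reason, flipping a coordinate with $|\theta_j|\le2\bar\tau$ changes the posterior density by a bounded factor. By Lemma 3.5, the flip terms summed over $j$ are at most $Cp\bar\tau^2\mathcal V\le C\mathcal V/\bar\tau$. The slab gives $a\ge1/(2nB^2)$ everywhere, which proves the second bound.

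For the first, suppose that the line $\{\theta^{j\to t}:t\in\mathbb R\}$ meets $\Gamma$. On this line $N\le2c_2n/L$, so $\|Z\Delta\|^2\le C(n+\|\Delta\|^2)$ by Proposition 2.1(a). Hence $\min\varphi\le F(\theta^*)+Cn$. By (e), the minimizer has $\|\Delta\|\le C\sqrt n$.

Within distance one of the minimizer, therefore, at most $Cn/T^2$ rows have $|z_l^\top\theta|>T$. For a large constant $T$, part (a) shows that these rows contribute at most $\frac14$ to $\|Z_j\|^2$. Thus $\varphi''\ge\ell''(T)/4$ there, and $a\ge c$. The factor $1+LN/n$ in Lemma 3.5 is also bounded on such lines. On lines that miss $\Gamma$, we bound the conditional variance by $\|f\|_\infty^2$. ∎

### 3.2 Poincaré inequality near the true coefficients

**Proposition 3.7.** *For every bounded $g$, $\ \operatorname{Var}_\pi g\le C\mathcal E(g)+e^{-cn_0L}\|g\|_\infty^2$.*

The interaction $-\gamma uu^\top$ in $\bar H$ is not small. We remove it with one Gaussian auxiliary variable, a device also used by Bauerschmidt and Bodineau (2019). Set

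$$K=n_0L^6,\qquad K_0=n_0L^4,\qquad \bar r=\sqrt{n_0}\,L,\qquad I_j=[\theta_j^*-\sqrt K,\theta_j^*+\sqrt K].$$

Let $\pi^\circ$ be $\pi$ conditioned on the box $\prod_jI_j$. Draw $\theta\sim\pi^\circ$ and $r\mid\theta\sim\mathcal N(\sqrt\gamma\,u^\top\Delta,1)$. The law of $\theta$ given $r$ is $\mu_r\propto e^{-F_r}\Pi$ on the box, where

$$F_r=F+\tfrac12(r-\sqrt\gamma\,u^\top\Delta)^2.$$

By Proposition 2.1(f), $\mathbb P(|r|>\bar r)\le e^{-cn_0L}$. For $|r|\le\bar r$, the density $d\mu_r/d\pi$ is at most $e^{C\bar r^2}$, since $\|\Delta\|\le\bar r$ with probability at least $\frac12$. Hence

$$\mu_r(G(K')^c)\le e^{-cK'/L}\qquad\text{for }K'\in\{K_0,K\}.\tag{3.5}$$

Let $\mathcal E_r$ and $\mathcal L_r=\sum_jD_j$ be the single-site Dirichlet form and operator of $\mu_r$. The next lemma is the core of the argument and is proved in Appendix C.

**Lemma 3.8.** *Uniformly in $|r|\le\bar r$:*

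*(i) $\|\mathcal L_rg\|^2_{L^2(\mu_r)}\ge(1-o(1))\,\mathcal E_r(g)-e^{-cK/L}\|g\|_\infty^2$ for all bounded $g$;*

*(ii) $\gamma\sum_ju_j^2\operatorname{Var}_{\mu_r}(\theta_j\mid\theta_{-j})\le\gamma/\alpha+o(1)$ for $\theta\in G(K)$.*

Without its error term, (i) would be the Bochner criterion for a spectral gap (Boudou et al., 2006). With it, (i) still allows extremely slow modes. We exclude these by an exponentially poor bound, which suffices because the error term is smaller still.

*Proof of Proposition 3.7.* **Step 1: a crude bound.** We use a path argument in the style of Jerrum and Sinclair (1989). Let $x,x'\sim\mu_r$ be independent, and change $x$ into $x'$ one coordinate at a time. Each intermediate point $x^{(j)}$ has a complement $\tilde x^{(j)}=x+x'-x^{(j)}$. If $x,x'\in G(K_0)$, both points lie in $G(2K_0)$.

Compare the densities of $(x,x')$ and $(x^{(j)},\tilde x^{(j)})$ under $\mu_r\otimes\mu_r$. The prior factors cancel, and so do the affine parts of $F_r$ at $\theta^*$. The Taylor remainders lie in $[0,CK_0]$ by Proposition 2.1(c). On this event, the law of $x^{(j)}$ is thus at most $e^{CK_0}\mu_r$.

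Since $g(x^{(j)})-g(x^{(j-1)})=D_jg(x^{(j)})-D_jg(x^{(j-1)})$, Cauchy–Schwarz and (3.5) give

$$\operatorname{Var}_{\mu_r}g\le2pe^{CK_0}\mathcal E_r(g)+4e^{-cK_0/L}\|g\|_\infty^2.\tag{3.6}$$

**Step 2: improving the constant.** Let $\|g\|_\infty\le1$, $g_t=e^{-t\mathcal L_r}g$ and $\eta=e^{-cK/L}$. Then $\|g_t\|_\infty\le1$ and $\frac d{dt}\mathcal E_r(g_t)=-2\|\mathcal L_rg_t\|^2$. Lemma 3.8(i) yields

$$\mathcal E_r(g_t)\le e^{-2(1-o(1))t}\mathcal E_r(g)+2\eta.$$

Now use $\operatorname{Var}g=2\int_0^n\mathcal E_r(g_t)\,dt+\operatorname{Var}g_n$, and apply (3.6) to $g_n$. Since $\mathcal E_r(g)\le p$ and $K_0=K/L^2$, the term $pe^{CK_0}(pe^{-n}+2\eta)$ is at most $e^{-cK/L}$. For every bounded $g$ we obtain

$$\operatorname{Var}_{\mu_r}g\le(1+o(1))\,\mathcal E_r(g)+e^{-cn_0L}\|g\|_\infty^2.\tag{3.7}$$

**Step 3: integrating out $r$.** Apply (3.7) to $u^\top\theta$, which is bounded by a power of $np$ on the box. With Lemma 3.8(ii) and (3.5), this gives $\gamma\operatorname{Var}_{\mu_r}(u^\top\theta)\le1-c$.

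The negative log-density of $r$ has second derivative $1-\gamma\operatorname{Var}_{\mu_r}(u^\top\theta)$. The law of $r$ on $[-\bar r,\bar r]$ is therefore strongly log-concave and has a bounded Poincaré constant. Also

$$(\partial_r\mathbb E_{\mu_r}g)^2=\gamma\operatorname{Cov}_{\mu_r}(g,u^\top\theta)^2\le\operatorname{Var}_{\mu_r}g.$$

By the law of total variance,

$$\operatorname{Var}_{\pi^\circ}g\le C\,\mathbb E[\operatorname{Var}_{\mu_r}g;\ |r|\le\bar r]+e^{-cn_0L}\|g\|_\infty^2.$$

Conditional expectations minimize squared error, so $\mathbb E\,\mathcal E_r(g)\le\sum_j\mathbb E_{\pi^\circ}(D_jg)^2\le2\mathcal E(g)$, with $D_j$ defined under $\pi$. Finally, the box has $\pi$-probability at least $1-e^{-cK/L}$. ∎

*Proof of Theorem 3.2.* We have $G(\bar r^2)\subset\Gamma$, so $\pi(\Gamma^c)\le e^{-cn_0L}$. Propositions 3.6 and 3.7 give (3.2) with $A=C/\bar\tau$ and $\eta=e^{-n_0}$. Apply (3.3). ∎

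### 3.3 Reaching the posterior from a cold start

A prior draw is only $e^{O(n)}$-warm, so the error in Proposition 3.7 is too large. We reduce it by showing that the posterior has no traps among sparse vectors. The greedy moves are in the spirit of Yang et al. (2016). Here they only need to reach a neighborhood of $\theta^*$, which is why no condition on signal strength arises.

Write $\bar\tau=(np)^{-\kappa}$ and $\varrho=(np)^{-2}$. Partition $\mathbb R^p$ into cubes $Q_x$ of side $\varrho$ centered at the points $x\in\varrho\mathbb Z^p$. On each cube, $F_0$ varies by at most one. Hence $\pi(\cdot\mid Q_x)$ is within a constant factor of a product measure whose $j$th factor depends only on $x_j$.

Let $\Omega$ be the union of the cubes with $|\operatorname{supp}x|\le c_3n/L$, where $c_3\le c_2/2$ is small and depends only on $B$. Call $x\to x'$ an *improving move* if it changes one coordinate by at most $7\sqrt{\kappa L}$ and $\pi(Q_{x'})\ge(np)^5\pi(Q_x)$.

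**Lemma 3.9.** *If $\kappa\ge\kappa_0(B)$, then $\pi(\Omega^c)\le e^{-4n}$, and every cube in $\Omega$ without an improving move has $\pi(Q_x)\ge e^{-CkL}$.*

*Proof.* Under $\Pi$, a coordinate leaves the central interval with probability at most $C\bar\tau/\varrho$. Thus $\Pi(\Omega^c)\le e^{-(\kappa-4)c_3n}$. Also $d\pi/d\Pi\le e^{F(\theta^*)}/\mathcal Z\le e^{Cn}$, where $C$ depends only on $B$. This proves the first claim.

Let $x$ have no improving move. Then $\|x\|_\infty\le n^2$, since otherwise a unit step towards zero gains $e^{cn}$ from the slab. For a move in coordinate $j$,

$$\frac{\pi(Q_{x'})}{\pi(Q_x)}\asymp e^{F(x)-F(x')}\,\frac{m(x_j')}{m(x_j)},\qquad m(0)=1,\quad m(t)=\frac{\varrho\bar\tau}{t^2}\ \ (t\ne0).$$

Since $\partial_j^2F\le1$, we can draw three conclusions.

- For $x_j\neq0$, we have $|\partial_jF(x)|\le6\sqrt L$. Otherwise a descent step of length about $6\sqrt L$ lowers $F$ by at least $17L$, while $m$ falls by at most a factor $(np)^5$.
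- For $x_j=0$, we have $|\partial_jF(x)|\le6\sqrt{\kappa L}$. Otherwise a step of length about $6\sqrt{\kappa L}$ lowers $F$ by at least $17\kappa L$, while $m$ falls by at most a factor $(np)^{\kappa+3}$.
- For $x_j\ne0$, we have $|x_j|\ge\frac12\sqrt{\kappa L}$. Otherwise setting $x_j=0$ raises $F$ by at most $(3\sqrt\kappa+\kappa/8)L$, while $m$ grows by a factor of at least $c(np)^{\kappa-2}$.

The vector $\Delta=x-\theta^*$ is sparse enough for Proposition 2.1(d). By convexity and the three conclusions,

$$c\min(\|\Delta\|^2,\sqrt n\|\Delta\|)\le(\nabla F(x)-\xi)^\top\Delta\le C\sqrt{\kappa kL}\,\|\Delta\|+C\min\Big\{\frac{\|\Delta\|^2}{\sqrt\kappa},\ \sqrt{c_3n}\,\|\Delta\|\Big\},$$

with constants depending only on $B$. For small $c_3$ this excludes $\|\Delta\|\ge\sqrt n$. For large $\kappa$ it then gives $\|\Delta\|^2\le C\kappa kL$, and so $|\operatorname{supp}x|\le Ck$. It follows that $F(x)-F(\theta^*)\le CkL$ and $\Pi(Q_x)\ge(np)^{-Ck}$. Since $\mathcal Z\le e^{CkL}$, the second claim follows. ∎

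*Proof of Theorem 3.1.* We first show that a bounded function $\psi$ with $\pi(\psi\ne0)\le e^{-2n_0}$ satisfies

$$\mathbb E\psi^2\le C\mathcal E(\psi)+C\pi(\Omega^c)\|\psi\|_\infty^2.\tag{3.8}$$

Consider a cube $Q\subset\Omega$ without an improving move. By Lemma 3.9, $\psi$ vanishes on at least half of $Q$, as measured by the comparable product measure. The Efron–Stein inequality then gives $\int_Q\psi^2d\pi\le C\sum_j\int_Q(D_j\psi)^2d\pi$.

For each remaining cube in $\Omega$, choose an improving move $x\to x'$, say in coordinate $j$. Couple the two product measures so that $\theta\in Q_x$ and $\theta'\in Q_{x'}$ differ only in that coordinate. Then $\psi(\theta)=D_j\psi(\theta)-D_j\psi(\theta')+\psi(\theta')$, so

$$\int_{Q_x}\psi^2d\pi\le C\int_{Q_x}(D_j\psi)^2d\pi+\frac C{(np)^5}\int_{Q_{x'}}\{(D_j\psi)^2+\psi^2\}\,d\pi.$$

Each $x'$ is the endpoint of at most $(np)^4$ moves. Summing over cubes and absorbing the term $C(np)^{-1}\mathbb E\psi^2$ proves (3.8).

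Now let $\mathbb Eg=0$ and $\mathbb Eg^2=1$. Write $g=g_1+\psi$, where $g_1$ is $g$ clipped to $[-e^{n_0},e^{n_0}]$. Both parts are 1-Lipschitz functions of $g$, so neither has Dirichlet form above $\mathcal E(g)$. Apply Proposition 3.7 to $g_1$, where the error is $o(1)$, and apply (3.8) to $\psi$. By homogeneity, every bounded $g$ satisfies

$$\operatorname{Var}g\le C\mathcal E(g)+C\pi(\Omega^c)\|g\|_\infty^2.\tag{3.9}$$

On $\Omega$ we have $N\le c_2n/L$, so $\pi(\Gamma^c)\le2e^{-4n}$ by (3.4). Proposition 3.6 now gives (3.2) with $A=C/\bar\tau$ and $\eta=Cpe^{-4n}$. This proves the $\chi^2$ bound.

The central cube $Q_0$ has prior probability at least $1-1/(np)$, and $F\le n\log2+2$ on it. As $F\ge0$, the law $\Pi(\cdot\mid Q_0)$ is $e^n$-warm, and the total variation bound follows.

If $p\le c_3n/L$, then $\Omega=\mathbb R^p$ and (3.9) has no error term. The second bound of Proposition 3.6 gives the spectral gap. ∎

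### 3.4 Updating the global scale

*Proof of Theorem 3.3.* Take $\tau<\tau'$ in the allowed range. The derivative of $\log h(t)$ in $\log\bar\tau$ tends to one as $|t|/\bar\tau\to\infty$. Hence $h_\tau\le h_{\tau'}$ outside $[-\varrho/2,\varrho/2]$. That interval has mass $1-O((np)^{-2})$ under both densities. Since $F_0$ and $N$ vary by at most one on a cube,

$$\int_{Q_x}e^{-F+aN}d\Pi_\tau\le C\int_{Q_x}e^{-F+aN}d\Pi_{\tau'},\qquad a\in\{0,1\}.$$

With $a=1$, this shows that (A.1) at the largest $\tau$ implies (A.1) at every $\tau$. That is the only event in Appendix A that involves $\tau$, so the results above hold for all $\tau$ simultaneously.

With $a=0$, it shows that the posterior density of $U=\log\tau$ is increasing up to a constant factor, on an interval of length at most $\bar\kappa L$. Comparing a function with its value at the right endpoint gives a Poincaré constant of at most $CL^2$.

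Up to centering, the score of $(\theta,\lambda,\omega)$ given $U$ is $\sum_j\theta_j^2/(\bar\tau\lambda_j)^2$. Its second moment is at most $8p^2$ by (B.1). Every bounded $f(\theta,\lambda,\omega)$ thus satisfies $(\partial_U\mathbb E[f\mid U])^2\le8p^2\operatorname{Var}(f\mid U)$. Together with the Poincaré inequality, this bounds the squared maximal correlation between $U$ and $(\theta,\lambda,\omega)$ by $1-c/(pL)^2$.

Let $P_1,P_2,P_3$ denote conditional expectation given $(\theta,\lambda,\omega)$, $(\theta,\tau)$ and $(\tau,\lambda,\omega)$, respectively. One iteration maps a density $\rho\le M$ successively to $\rho_1=P_1\rho$, $\rho_2=P_2\rho_1$ and $\rho_3=P_3\rho_2$. These maps are orthogonal projections, so

$$d:=\operatorname{Var}\rho-\operatorname{Var}\rho_3\ge\|\rho_1-\rho_2\|^2+\|\rho_2-\rho_3\|^2.$$

Put $\bar\rho=\mathbb E[\rho_3\mid\tau]$. Apply (3.2) conditionally on $\tau$, and use $\|\rho_3-P_2\rho_3\|\le\|\rho_3-\rho_2\|$. This gives

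$$\|\rho_3-\bar\rho\|^2\le(np)^C(d+e^{-4n}M^2).$$

The correlation bound gives

$$\operatorname{Var}\bar\rho\le C(pL)^2\|\bar\rho-P_1\bar\rho\|^2\le C(pL)^2\|\bar\rho-\rho_1\|^2\le C(pL)^2(\|\bar\rho-\rho_3\|^2+d).$$

Hence $\operatorname{Var}\rho_3\le(np)^C(d+e^{-4n}M^2)$, and iteration proves the bound. As before, the joint prior conditioned on $\theta\in Q_0$ is $e^n$-warm. ∎

## 4 A speed limit for all global-local priors

We now let $\pi_{\rm loc}$ be any distribution on $(0,\infty)$, and fix any $\tau>0$ and $\zeta\ge1$. The design is still Gaussian, with $n\ge CL$ and $p$ large. Suppose that $\theta^*$ has $k$ entries equal to $m\ge2$ and that the rest are zero. We measure accuracy by

$$\mathcal R=\mathbb E\sum_j\min\{(\theta_j-\theta_j^*)^2,m^2\},$$

where the expectation is over both the data and a posterior draw. The estimate zero has loss $km^2$.

**Theorem 4.1.** *Suppose $\mathcal R\le km^2/100$. With probability at least $3/4$, the spectral gap of the Gibbs sampler is at most $Ckm^4L/p$, where $C$ is an absolute constant.*

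*For the bridge prior $h(t)\propto\exp(-|t/\bar\tau|^a)$ with fixed $a\in(0,1]$, suppose also that $km^4\le p^{1-\epsilon}$ for a fixed $\epsilon\in(0,1)$. Then the bound improves to $C\exp(-cp^{a\epsilon/8})$, with constants depending on $a$ and $\epsilon$.*

*Proof.* Put $\sigma_j=\bar\tau\lambda_j$ and fix $s\le1/(4m)$. Split the marginal prior density as $h=h_0+h_1$, according to whether $\sigma_j\le s$ or $\sigma_j>s$. Let $\Lambda=\int h_0$ and $q=\int_{-1}^1h_1$.

**Step 1: the marginal likelihood.** The posterior of $(\theta_j,\sigma_j)$ is proportional to its prior times

$$W_j(t)=\mathbb E_0\exp\{F(\theta^{j\to0})-F(\theta^{j\to t})\}.$$

Here $\mathbb E_0$ averages $\theta_{-j}$ over the posterior of the model without predictor $j$. We claim that

$$W_j(t)+W_j(-t)\ge2e^{-t^2/2}\ \text{ if }\|Z_j\|^2\le2,\qquad \mathbb E\,W_j(t)\le e^{|t\theta_j^*|+t^2/2}.\tag{4.1}$$

The first bound follows from $\partial_j^2F\le1$ and $\cosh\ge1$.

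For the second, convexity bounds the exponent by $tZ_j^\top e$, where $e\in[-1,1]^n$ is the residual vector at $\theta^{j\to0}$. Neither $e$ nor $\mathbb E_0$ involves column $j$. Given $y$ and the other columns, the entries $x_{lj}$ are independent, with standard normal densities tilted by logistic factors. They are thus 1-strongly log-concave, hence 1-sub-Gaussian about their means. Integration by parts bounds those means by $|\beta_j^*|$. The claim follows.

**Step 2: null coefficients.** Let $j\notin S$, and put $X_0=\int_{s<|t|\le2}h$ and $Y_0=\int_{|t|\le s}h$. By (4.1) and Markov's inequality, with probability at least $1/3$ the posterior gives $\{|\theta_j|>s\}$ mass at least $cX_0/(X_0+Y_0)$. A normal variable with standard deviation above $s$ is at least $c$ times as likely to satisfy $s<|t|\le2$ as $|t|\le1$. Hence $X_0\ge cq$, while $Y_0\le\Lambda+q$. For $k\le p/2$ we conclude that

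$$\mathcal R\ge cps^2\frac{X_0}{X_0+Y_0}\ge cps^2\frac q{q+\Lambda}.\tag{4.2}$$

**Step 3: a signal coefficient.** Let $j\in S$ and $A=\{\sigma_j\le s\}$, and suppose $\Lambda>0$. At stationarity, successive values of $\sigma_j$ are independent given the intervening $\theta_j$. On the event $\|Z_j\|^2\le2$, the probability of leaving $A$ in one step from $\pi(\cdot\mid A)$ is therefore

$$\mathsf e=\frac{\int W_jh_0h_1/h}{\int W_jh_0}\le\frac2\Lambda\Big\{\int_{|t|\le1/m}W_jh_1+\int_{|t|>1/m}W_jh_0\Big\}.$$

By (4.1) and Gaussian tail bounds, the right side has expectation at most

$$C\{q/\Lambda+e^{-c/(sm)^2}\}.\tag{4.3}$$

The same estimate shows that, on this event, the expected posterior mass of $A\cap\{|\theta_j|>m/2\}$ is at most $Ce^{-c/(sm)^2}$. By symmetry among the signals, $\mathbb E\,\pi(|\theta_j|\le m/2)\le4\mathcal R/(km^2)\le0.04$.

Suppose $sm$ is small. Markov's inequality shows that, with probability at least $3/4$, we have $\pi(A)\le1/2$ and $\mathsf e$ is at most ten times (4.3). Testing with the indicator of $A$ bounds the spectral gap by $2\mathsf e$.

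**Step 4: choice of $s$.** For the first claim we may assume $km^4L\le cp$. Take $s=c'/(m\sqrt L)$ with $c'$ small. Then (4.2) gives $\Lambda>0$ and $q/\Lambda\le Ckm^4L/p$, while $e^{-c/(sm)^2}\le1/p$.

For the bridge, first take $s=p^{-\epsilon/4}/m$. If $\bar\tau\ge s$, then $X_0\ge e^{-2}Y_0$, and (4.2) gives $\mathcal R\ge ckm^2p^{\epsilon/2}$, a contradiction. Hence $\bar\tau<p^{-\epsilon/4}/m$. Now take $s=p^{-\epsilon/8}/m$. We get

$$q\le1-\Lambda\le4\int_{|t|>s}h\le C\exp(-cp^{a\epsilon/8}),$$

and (4.3) finishes the proof. ∎

*Remark (Sharpness).* Take $m=CL$ with $C$ large. Any prior with $\mathcal R\le km^2/100$ then has relaxation time at least $cp/(kL^5)$. The horseshoe meets this accuracy requirement by Proposition 2.1(f).

For the horseshoe, the slow start $\pi(\cdot\mid A)$ is among those covered by Theorem 3.2. Indeed $\pi(A)\ge\Lambda/(2\int W_jh)\ge e^{-CkL^2}$, by $\mathcal Z\le e^{CkL}$ and (A.2) with $b=(\theta^*)^{j\to0}$. From this start the chain has left $A$ by time $t$ with probability at most $t\,\mathsf e$. The order $p/k$ in Theorem 3.2 is thus exact up to a power of $L$.

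## 5 Discussion

In the regime studied here, the bottleneck for the horseshoe sampler is the passage of a single coefficient out of the spike. This takes about $1/\bar\tau$ iterations, and the number of modes does not enter the relaxation time. A prior that shrinks the null coefficients adequately cannot make the passage much faster than $p/k$. The bridge can make it far slower, even though its sampler has the stronger form of ergodicity.

Several restrictions remain. The design is isotropic Gaussian and the signal has bounded norm. The cold-start results require a polynomially small global scale, with an exponent depending on $B$, and Theorem 3.3 does not cover a half-Cauchy hyperprior. For $p$ larger than $n/L$ we make no claim about arbitrary dense starting points. The constants and the power $c_0$ have not been optimized. Strongly correlated predictors, and a cold start at $\bar\tau=k/p$ with strong signals, are the natural next cases.

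## Appendix A Proof of Proposition 2.1

We use the standard block decomposition. If the entries of $v$ are sorted by magnitude and cut into blocks of size $d$, the block norms sum to at most $\|v\|+\|v\|_1/\sqrt d$. Each random event below fails with probability $O((np)^{-2})$.

**(a)** The column norms follow from $\chi^2$ tails. A Gaussian submatrix satisfies $\|X_{I,T}\|\le\sqrt{|I|}+\sqrt{|T|}+t$ with probability at least $1-e^{-t^2/2}$. A union bound gives

$$\|X_{I,T}\|^2\le C\{|I|\log(en/|I|)+|T|L\}\qquad\text{for all }I,T.$$

Now use blocks of size $\lceil|I|\log(en/|I|)/L\rceil$.

**(b)** Each $\xi_j$ is a normalized sum of centered sub-Gaussian terms, plus $O(n^{-1/2})$. This gives the first bound.

Given $y$ and the columns in $S$, the $\xi_j$ with $j\notin S$ are independent centered Gaussians. Their variance is the mean squared residual at $\theta^*$, which is at most $\alpha(1+1/L)$ by Hoeffding's inequality. Integrating over $|\xi_j|\le C\sqrt L$ and bounding the tail gives $\mathbb Eq_j\le C\sqrt L\,k/p$. A Chernoff bound gives the second claim.

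**(c)** The bound on $\|Z\Delta\|$ follows from (a). Bernstein's inequality, a net over $2\lceil K\rceil$-sparse unit vectors, and the block decomposition give

$$|v^\top(\nabla^2F_0(\theta^*)-\bar H)v|\le C\sqrt{KL/n}\,\|v\|_K^2$$

for all $v$ and all $1\le K\le n/L$. Let $I=\{l:|z_l^\top\Delta|>\varepsilon\}$, so that $|I|\le CK/\varepsilon^2$. Since $|\ell'''|\le\ell''\le\frac14$, moving from $\theta^*$ to $\theta$ changes the quadratic form by at most

$$\varepsilon\|Zv\|^2+\|Z_Iv\|^2\le C\{\varepsilon+KL/(n\varepsilon^2)\}\|v\|_K^2.$$

Take $\varepsilon=(KL/n)^{1/3}$. The slab adds at most $\|v\|^2/n$.

**(d)** This is restricted strong convexity (Negahban et al., 2012). Suppose $\|\Delta\|^2\le n$, and let $I=\{l:|z_l^\top\Delta|>T\}$. Then $|I|\le Cn/T^2$. Since $\ell''(t+s)\ge e^{-|s|}\ell''(t)$, the second derivative of $F$ along the segment from $\theta^*$ to $\theta$ is at least

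$$e^{-T}\{\Delta^\top\nabla^2F_0(\theta^*)\Delta-\|Z_I\Delta\|^2\}\ge e^{-T}\{\alpha-\gamma-C\sqrt{c_1}-C/T\}\|\Delta\|^2.$$

Choose $T$ large and $c_1$ small. Convexity extends the bound to $\|\Delta\|^2>n$.

**(e)** At most $M+k$ coordinates lie in $S$ or exceed one in magnitude, so $\|\Delta\|_1\le M+\sqrt{2M}\|\Delta\|$. Under the hypothesis this is at most $3\sqrt M\|\Delta\|$. Then (d) applies, and $|\xi^\top\Delta|\le C\sqrt{LM}\|\Delta\|$ is absorbed by taking $C_2$ large and $c_2$ small.

**(f)** The likelihood ratio $e^{F_0(\theta^*)-F_0(\theta)}$ has mean one. By (2.1), $\int e^Nd\Pi\le(1+C\bar\tau L)^p\le e^{CkL}$. Markov's inequality gives

$$\int e^{F(\theta^*)-F+N}d\Pi\le e^{CkL}.\tag{A.1}$$

For a $k$-sparse $b$ with $\|b-\theta^*\|^2\le n$, let $\mathcal A_b$ be the set on which:

- $|\theta_j-b_j|\le1/(np)$ for $j\in\operatorname{supp}b$;
- the remaining $|\theta_j|$ are at most one and sum to at most $CkL$.

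By (2.1), Markov's inequality and (a),

$$\Pi(\mathcal A_b)\ge(np)^{-Ck},\qquad F-F(\theta^*)\le\xi^\top\Delta+C(kL+\|b-\theta^*\|^2)\ \text{ on }\mathcal A_b.\tag{A.2}$$

Take $b=\theta^*$. The null coordinates are symmetric under $\Pi(\cdot\mid\mathcal A_b)$, so Jensen's inequality gives $\mathcal Z\ge e^{-CkL}$. The upper bound on $\mathcal Z$ follows from (A.1).

By (A.1), $\pi(N>M)\le e^{CkL-M}$. By (e), $\pi(N\le M,\ \|\Delta\|^2\ge C_2ML)\le e^{CkL-cML}$. Outside these two events, $\theta\in G(CML)$. Taking $M=cK/L$ proves (f). ∎

On $\mathcal A_b$ we also have $|\xi^\top\Delta|\le C(kL^2+\|b-\theta^*\|^2)$. With $b=\sqrt n\,\hat\beta$, the start $\Pi(\cdot\mid\mathcal A_b)$ therefore satisfies (3.1).

## Appendix B Proofs for Section 3.1

*Proof of Lemma 3.4.* By symmetry, assume $m\ge0$. Let $J(t)=g(t)-g(-t)$. Choose $t_0\in[\bar\tau,2\bar\tau]$ at which $J^2$ is at most its average over that interval. Define

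$$\tilde g(t)=\begin{cases}g(t),&t\ge t_0,\\ g(t_0),&|t|<t_0,\\ g(t)+J(t_0),&t\le-t_0.\end{cases}$$

We first bound $\mathbb E_\mu(g-\tilde g)^2$. The factor $e^{-\varphi}$ is constant up to a bounded ratio on $[-2\bar\tau,2\bar\tau]$, and $\varphi\ge\varphi(0)$ on the negative half-line. Hence

$$J(t_0)^2\mu(t\le0)\le C\,\mathbb E_\mu[J^2;\ |t|\le2\bar\tau].$$

By (2.1), $\int_0^th\le Cth(t)$ for $t\le2\bar\tau$. Integration by parts and Cauchy–Schwarz give

$$\int_0^{t_0}(g(t)-g(t_0))^2h\le C\int_0^{t_0}t^2g'^2h,$$

and likewise on $(-t_0,0)$. Thus $\mathbb E_\mu(g-\tilde g)^2$ obeys the claimed bound.

Next put $W(t)=\bar\tau/(1+t^2)$. Wherever $\tilde g'\ne0$ we have $W\le Cwh$. Muckenhoupt's (1972) inequality states that

$$\int_m^\infty(\tilde g-\tilde g(m))^2he^{-\varphi}\le4B_+\int_m^\infty\tilde g'^2We^{-\varphi},\qquad B_+=\sup_{t>m}\int_t^\infty he^{-\varphi}\int_m^t\frac{e^\varphi}W.$$

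For $m<s<t<x$, convexity gives $\varphi(x)-\varphi(s)\ge a(x-s-1)$. Also $1+s^2\le2(1+x^2)(1+(x-s)^2)$ and $(1+x^2)h(x)\le h(x)+C\bar\tau$. Therefore

$$B_+\le\frac C{a^3\bar\tau}\sup_t\int_t^\infty\{h(x)+\bar\tau\}e^{-a(x-t)/2}dx\le\frac C{a^4\bar\tau}.$$

The half-line to the left of $m$ is treated in the same way. ∎

*Proof of Lemma 3.5.* We use the Cramér–Rao inequality for the law of $(\lambda,\omega)$ given $\theta$. Given $\theta_j$, the precision $x=(\bar\tau\lambda_j)^{-2}$ has density proportional to $e^{-\theta_j^2x/2}/(1+\bar\tau^2x)$. It is stochastically smaller than an exponential variable of rate $\theta_j^2/2$, so

$$\mathbb E[\theta_j^2x\mid\theta_j]\le2,\qquad\mathbb E[(\theta_j^2x)^2\mid\theta_j]\le8.\tag{B.1}$$

The score is $-\theta_jx$ up to centering, so $\lambda_j$ carries Fisher information at most $8/\theta_j^2$.

A $\mathrm{PG}(1,t)$ variable is $\sum_{i\ge1}E_i/\{2\pi^2(i-\frac12)^2+t^2/2\}$, with independent standard exponentials $E_i$ (Polson et al., 2013). Its Fisher information for $t$ is

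$$t^2\operatorname{Var}\omega\le\sum_{i\ge1}\frac1{4\pi^2(i-\frac12)^2}=\frac18.$$

The latent variables are independent given $\theta$, so for every $v$,

$$(v^\top\nabla g)^2\le\mathsf v(\theta)\Big\{8\sum_jv_j^2/\theta_j^2+\tfrac18\|Zv\|^2\Big\}.$$

Take $v_j=w(\theta_j)\partial_jg$. Then $\|v\|_1^2\le N(\theta)\sum_jw(\theta_j)(\partial_jg)^2$, and Proposition 2.1(a) gives the first claim.

A sign flip leaves the law of $\lambda$ unchanged. By the information bound for $\omega$, the square-root densities of the latent variables at $\theta$ and $\theta'$ are at $L^2$ distance $d\le|\theta_j|$. Cauchy–Schwarz gives

$$|g(\theta)-g(\theta')|\le d\big\{\sqrt{\mathsf v(\theta)}+\sqrt{\mathsf v(\theta')}+|g(\theta)-g(\theta')|\big\}.$$

Since $d\le\frac12$, the second claim follows. ∎

## Appendix C Proof of Lemma 3.8

We have $\|\mathcal L_rg\|^2=\mathcal E_r(g)+\sum_{i\ne j}\langle D_ig,D_jg\rangle$. Our plan follows the two-spin analysis of Wang (2026) for the Sherrington–Kirkpatrick model. We isolate the part of each cross term that is linear in the interaction and sum these parts with their signs. The remainders are bounded in absolute value. Here the spins are continuous, the interaction is not quadratic, and the estimates hold only on $G(K)$.

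### C.1 A two-site inequality

**Lemma C.1.** *Let $\nu$ have density proportional to $e^{-\varphi(s,t)}$ with respect to a product probability measure, with $\varphi$ bounded. For independent $(s,t),(s',t')\sim\nu$, put*

$$\square=\varphi(s,t)+\varphi(s',t')-\varphi(s,t')-\varphi(s',t),\qquad\varepsilon^2=\mathbb E[\square^4e^{10|\square|}].$$

*For bounded $f$, let $f_1=f-\mathbb E[f\mid t]$, $f_2=f-\mathbb E[f\mid s]$ and*

$$\mathsf m(s,t)=\iint\varphi(a,b)f_1(a,t)f_2(s,b)\,\nu(da\mid t)\,\nu(db\mid s).$$

*If $\varepsilon$ is below an absolute constant, then $\mathbb E f_1f_2\ge\mathbb E\,\mathsf m-C\varepsilon\|f_1\|_{L^2(\nu)}\|f_2\|_{L^2(\nu)}$.*

*Proof.* Let $\nu_1,\nu_2$ be the marginals, and write $d\nu=(1+U)\,d\nu_1d\nu_2$. Let $\mathbb E'$ average over $(s',t')$, and put

$$\Psi=\mathbb E'\square,\qquad V=\mathbb E'e^\square-1,\qquad W=\mathbb E'[|\square|e^{|\square|}].$$

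Direct substitution shows that $1+U=1/(1+V)$. We have $|V|,|\Psi|\le W$ and, by Jensen's inequality, $1/(1+V)\le1+W$. Also

$$U+\Psi=(\Psi-V)+\frac{V^2}{1+V},\qquad|\Psi-V|\le\mathbb E'[\square^2e^{|\square|}].$$

Since $d\nu_1d\nu_2=(1+V)\,d\nu$, Hölder's inequality gives, with norms under $\nu_1\otimes\nu_2$,

$$\|U\|_4^2+\|\Psi\|_4^2+\|U+\Psi\|_2\le C\varepsilon.\tag{C.1}$$

Let $T$ be conditional expectation given $s$, acting on centered functions of $t$. Then $\|T\|\le\|U\|_2\le C\sqrt\varepsilon$. Decompose $f=\mathbb Ef+k_1(s)+k_2(t)+f_\perp$, where $k_1,k_2$ are centered and $f_\perp$ is orthogonal to all functions of one variable. Then $f_1=f_\perp+k_1-T^*k_1$ and $f_2=f_\perp+k_2-Tk_2$. Define

$$g_1=\mathbb E[f_1\mid s]=(I-TT^*)k_1,\qquad g_2=\mathbb E[f_2\mid t]=(I-T^*T)k_2.$$

Expanding the inner product gives

$$\mathbb Ef_1f_2=\|f_\perp\|^2-\langle g_1,(I-TT^*)^{-1}Tg_2\rangle.$$

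Dropping the inverse changes this by at most $2\|T\|^3\|g_1\|\|g_2\|$. Also $\langle g_1,Tg_2\rangle=\int Ug_1g_2\,d\nu_1d\nu_2$. By (C.1),

$$\mathbb Ef_1f_2\ge\int\Psi g_1g_2\,d\nu_1d\nu_2-C\varepsilon\|f_1\|\|f_2\|.$$

The difference $\Psi-\varphi$ is a sum of functions of one variable, so $\Psi$ may replace $\varphi$ in $\mathsf m$. Therefore

$$\mathbb E\,\mathsf m=\int\Psi(a,b)\{1+U(s,t)\}f_1(a,t)f_2(s,b)\,\nu(da,dt)\,\nu(ds,db).$$

The term with $1$ equals $\int\Psi g_1g_2\,d\nu_1d\nu_2$. Two applications of Cauchy–Schwarz bound the term with $U$ by

$$\|\Psi\|_4\|U\|_4(1+\|U\|_2^2)^{1/2}\|f_1\|\|f_2\|\le C\varepsilon\|f_1\|\|f_2\|.\qquad∎$$

### C.2 Derivatives and conditional laws

For the rest of this appendix, $\lesssim$ hides a factor $CL^a$, where $a$ is an absolute constant that does not depend on $c_0$. Put $\delta=(K/n)^{1/3}=L^{2-c_0/3}$. We fix $c_0$ so large that each of the finitely many quantities shown to be $\lesssim\delta$ is at most $1/L$.

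Write $H=\nabla^2F_r$. Call $b\in[0,1]^p$ *light* if $\sum_jb_j\le KL^3$. For $\theta\in G(3K)$ and light $b$,

$$\big\|\big(\sqrt{b_ib_j}\,(H-\alpha I)_{ij}\big)\big\|\lesssim\delta,\qquad\sum_jb_j(\partial_{iij}F)^2\lesssim\frac1n,\qquad\sum_jb_j(\partial_jF_r-\xi_j)^2\le CK.\tag{C.2}$$

The first bound is Proposition 2.1(c) at level $KL^3$. For the others, part (a) gives $\|\mathrm{diag}(b)^{1/2}Z^\top\|\le C$ and $z_{lj}^2\le CL/n$. The second bound then follows from $\partial_{iij}F=\sum_l\ell'''(z_l^\top\theta)z_{li}^2z_{lj}$. The third follows from $\|Z\Delta\|^2\le CK$ and $r^2\le K$.

The first bound implies $\sum_{j\ne i}b_jH_{ij}^2\lesssim\delta^2$. We also have, everywhere,

$$|\partial_{iij}F|\lesssim n^{-1/2},\qquad|\partial_{iijj}F|\lesssim n^{-1}.\tag{C.3}$$

Consider the law under $\mu_r$ of one or two coordinates given the rest, and suppose the corresponding slice of the box lies in $G(3K)$. On the slice, $F_r$ is $\alpha/2$-strongly convex with gradient $O(\sqrt n)$. Let $m$ be its minimizer there. A cube of side $1/(np)$ next to $m$ has prior mass at least $(np)^{-C}$. Hence

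$$\text{the conditional density relative to the prior is at most }(np)^Ce^{-\alpha|x-m|^2/4}.\tag{C.4}$$

Deviations from $m$ beyond $C\sqrt L$ thus contribute less than any prescribed power of $1/(np)$ to the moments used below.

Define

$$e_j(\theta)=|\partial_jF_r(\theta^{j\to\theta_j^*})-\xi_j|,\qquad e_{ij}(\theta)=\sup_{s\in I_i}e_j(\theta^{i\to s}).$$

Let $b_j=1$ if $j\in S$ or $e_j>L^{-1/2}$, and $b_j=q_j$ otherwise. Define $b_{ij}$ in the same way from $e_{ij}$. All these weights are at least $1/p$, and $e_{ij},b_{ij}$ depend only on $\theta_{-ij}$. We have

$$e_{ij}\le|\partial_jF_r(\theta)-\xi_j|+C|\Delta_j|+\int_{I_i}|H_{ij}(\theta^{i\to s})|\,ds,$$

and $e_j$ is bounded by the first two terms. For $\theta\in G(K)$ and any light $b'$, (C.2) therefore gives

$$\sum_jb_j'e_j^2\le CK,\qquad\sum_{j\ne i}b_j'e_{ij}^2\le CK.\tag{C.5}$$

Taking $b'$ to be an indicator shows that at most $CKL$ indices exceed the threshold $L^{-1/2}$. With Proposition 2.1(b), the vectors $(b_j)_j$ and $(b_{ij})_j$ are light.

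The minimizer in coordinate $j$ lies within $C(\sqrt L+e_j)$ of $\theta_j^*$. If $b_j<1$, the potential has slope $\xi_j+O(L^{-1/2})$ at zero and curvature at least $\alpha-1/L$. Use $t^2h(t)\le C\bar\tau$ in the numerator and the interval $|t|\le\bar\tau$ in the denominator. This gives

$$\mathbb E[\theta_j^2\mid\theta_{-j}]\le C\bar\tau e^{\xi_j^2/2\alpha}\le Cb_j\qquad\text{if }b_j<1.\tag{C.6}$$

Together with (C.4), we get $\operatorname{Var}(\theta_j\mid\theta_{-j})\lesssim b_j$ in all cases. The same statements hold with $e_{ij}$ and $b_{ij}$, uniformly over $\theta_i\in I_i$.

### C.3 Proof of part (i)

**Remainders.** Call $\theta_{-ij}$ *good* if filling in $\theta_i^*,\theta_j^*$ gives a point of $G(K)$. The slice over $I_i\times I_j$ then lies in $G(3K)$. Define the following function of $\theta_{-ij}$:

$$J_{ij}=\frac1{np}+\sup\big\{|H_{ij}(\theta^{i\to s,\,j\to t})|:\ s\in I_i,\ t\in I_j,\ |t-\theta_j^*|\le C(\sqrt L+e_{ij})\big\}.$$

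We apply Lemma C.1 to $(s,t)=(\theta_i,\theta_j)$. The quantity $\square$ is the integral of $H_{ij}$ over the rectangle spanned by the two samples. Hence $|\square|\le L^{-1}|s-s'||t-t'|$ always, and (C.4) controls its exponential moments.

Outside an event whose contribution is an arbitrarily high power of $1/(np)$, we have $|s-s'|,|t-t'|\le C\sqrt L$ and

$$|\square|\le\min(J_{ij},J_{ji})\,|s-s'|\,|t-t'|.$$

On this main event, the expectation of $(s-s')^2(t-t')^2$ is $\lesssim b_{ij}b_{ji}$. To see this, use the bound $C\sqrt L$ for a coordinate of weight one, and apply (C.6) conditionally on the other coordinate otherwise. Thus $\varepsilon\lesssim J_{ij}J_{ji}\sqrt{b_{ij}b_{ji}}\lesssim\delta^2$, and the remainder in Lemma C.1 is

$$\lesssim\mathbb E\big[b_{ij}J_{ij}^2(D_ig)^2+b_{ji}J_{ji}^2(D_jg)^2\ \big|\ \theta_{-ij}\big].\tag{C.7}$$

Now fix $\theta\in G(K)$. By (C.3), the fundamental theorem of calculus and Cauchy–Schwarz,

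$$J_{ij}^2\lesssim\frac1{(np)^2}+H_{ij}(\theta)^2+\sqrt K\int_{I_i}(\partial_{iij}F)^2(\theta^{i\to s})\,ds+\frac{1+\Delta_j^2+e_{ij}^2}n.$$

Summing with (C.2) and (C.5) gives, for every $i$,

$$\sum_{j\ne i}b_{ij}J_{ij}^2\lesssim\delta^2+K/n\lesssim\delta.\tag{C.8}$$

**Linear terms.** Still at $\theta\in G(K)$, let $s,s'$ be independent draws of $\theta_i$ given $\theta_{-i}$. Independently, let $t,t'$ be such draws of $\theta_j$ given $\theta_{-j}$. Put $g_i(s)=(D_ig)(\theta^{i\to s})$ and $v_i=\mathbb Eg_i(s)^2$. Since $g_i$ and $g_j$ are centered, the term $\mathsf m$ of Lemma C.1 is

$$\mathsf m_{ij}(\theta)=\mathbb E\Big[g_i(s)g_j(t)\int_{s'}^s\!\int_{t'}^tH_{ij}(\theta^{i\to a,\,j\to b})\,db\,da\Big].$$

With $R_{ij}(a)=H_{ij}(\theta^{i\to a})-H_{ij}(\theta)$, (C.3) gives

$$H_{ij}(\theta^{i\to a,\,j\to b})=H_{ij}(\theta)+R_{ij}(a)+R_{ji}(b)+R',\qquad|R'|\lesssim|a-\theta_i||b-\theta_j|/n.$$

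The first term contributes $H_{ij}A_iA_j$, where $A_i=\mathbb E[s\,g_i(s)]$ and $A_i^2\lesssim b_iv_i$. By (C.2), $|\sum_{i\ne j}H_{ij}A_iA_j|\lesssim\delta\sum_iv_i$.

For the other terms, put

$$d_i=\mathbb E\big[(s-s')^2\max(|s-\theta_i|,|s'-\theta_i|)^2\big].$$

Then $d_i\lesssim b_i(1+\Delta_i^2+e_i^2)$, so $\sum_id_i\lesssim K$. By (C.2), $\sum_jb_jR_{ij}(a)^2\lesssim(a-\theta_i)^2/n$. The second moments of the double integrals of $R_{ij}+R_{ji}+R'$, summed over all pairs, are therefore

$$\lesssim\frac1n\sum_id_i+\frac1{n^2}\Big(\sum_id_i\Big)^2\lesssim\frac Kn.$$

By Cauchy–Schwarz these terms contribute $\lesssim\sqrt{K/n}\sum_iv_i$. Altogether,

$$\Big|\sum_{i\ne j}\mathsf m_{ij}(\theta)\Big|\lesssim\delta\sum_iv_i.\tag{C.9}$$

**Conclusion.** Use Lemma C.1 when $\theta_{-ij}$ is good, and the bound $|D_ig\,D_jg|\le4\|g\|_\infty^2$ otherwise. Every pair is good when $\theta\in G(K)$. All the integrands are at most $(np)^C\|g\|_\infty^2$, so by (3.5) the complement of $G(K)$ contributes at most $e^{-cK/L}\|g\|_\infty^2$. On $G(K)$, apply (C.7)–(C.9) and $\mathbb E\sum_iv_i=\mathcal E_r(g)$. We obtain

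$$\sum_{i\ne j}\langle D_ig,D_jg\rangle\ge-o(1)\,\mathcal E_r(g)-e^{-cK/L}\|g\|_\infty^2.\qquad∎$$

### C.4 Proof of part (ii)

Only $j\in S$ contribute. Let $m_j$ be the minimizer of $F_r$ in coordinate $j$.

Suppose $|m_j|\ge L^2$. By (B.1), $|h'(t)/h(t)|\le2/|t|$, so $h$ varies by a factor $1+o(1)$ within $C\sqrt L$ of $m_j$. A density on an interval whose potential has curvature at least $\alpha-1/L$ has variance at most $1/(\alpha-1/L)$. With (C.4), this gives $\operatorname{Var}(\theta_j\mid\theta_{-j})\le1/\alpha+o(1)$. These indices contribute at most $\gamma/\alpha+o(1)$.

Suppose instead that $|m_j|<L^2$. Then $|\theta_j^*|\lesssim1+e_j$, and the conditional variance is at most $CL$. Since $\gamma u_j^2\le C(\theta_j^*)^2/n$, (C.5) shows that these indices contribute

$$\lesssim\frac1n\sum_{j\in S}(1+e_j^2)\lesssim\frac Kn\le\delta.\qquad∎$$
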